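# Disjoint even cycles down to the square-root threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bushaw, Czygrinow and Yie proved that a large 2-connected graph with minimum degree αn ≤ δ < n/2 − 1 contains every disjoint union of even cycles on 2δ vertices, apart from two explicit exceptions. We replace the hypothesis δ ≥ αn by δ ≥ 2√n. No new exceptions appear, and the bound is best possible up to an additive 4. For a single even cycle, the corresponding threshold is (√3 + o(1))√n.

## 1. Introduction

An *even system* is a vertex-disjoint union of even cycles. We write |F| for the order of a graph F. Call a pair (G,H) *d-exceptional* if one of the following holds.

- **(E1)** H = 2C_d, and G has a set T of three vertices such that every component of G − T is a K_{d−2} completely joined to T.
- **(E2)** H = (d/2)C₄, and G has a set T of d − 1 vertices such that G − T is 1-regular.

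In both cases H ⊄ G, because each cycle of H would need two vertices of T.

### Previous results

To my knowledge, the strongest result on this problem is the following.

**Theorem A** (Bushaw, Czygrinow and Yie [2, Theorem 1.6]). *Let 0 < α < 1/2 and let n be large. Let G be a 2-connected n-vertex graph with minimum degree αn ≤ δ < n/2 − 1. Then G contains every even system H with |H| = 2δ, unless (G,H) is δ-exceptional.*

For single cycles, Nikiforov and Schelp [10] found all even lengths up to δ + 1 when δ is linear in n. Gould, Haxell and Scott [7] showed that δ ≥ αn gives all even lengths up to O(α⁻⁵) below that of a longest even cycle. As noted in [9], their proof works down to δ of order n^{6/7}. Results with no density hypothesis, such as [6], give many cycle lengths but cannot prescribe them.

### New results

**Theorem 1.** *Let n be large, and let G be a 2-connected n-vertex graph with minimum degree δ, where*

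$$2\sqrt n\le\delta<n/2-1 .$$

*Then G contains every even system H with |H| = 2δ, unless (G,H) is δ-exceptional.*

The new range is covered by a more precise theorem, whose proof does not use Theorem A.

**Theorem 2.** *For every ε > 0 there is K with the following property. Let d be a positive integer, and let H be an even system on at most 2d vertices with exactly m cycles of length 4. Let G be a 2-connected graph on n ≥ Kd vertices with δ(G) ≥ d, where*

$$3n\le(1-\varepsilon)d^2\qquad\text{and}\qquad d\ge\sqrt n+m .$$

*Then H ⊆ G, unless (G,H) is d-exceptional.*

To deduce Theorem 1, take ε = 1/4 and d = δ, and note that m ≤ d/2 ≤ d − √n. If n ≥ Kδ, apply Theorem 2. Otherwise apply Theorem A with α = 1/K.

Taking H to be a single cycle in Theorem 2 gives the following.

**Corollary 3.** *For every ε > 0 there is K such that every 2-connected n-vertex graph with (√3 + ε)√n ≤ δ ≤ n/K contains C₄, C₆, …, C_{2δ}.*

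This proves the even-cycle part of a conjecture of Faudree, Gould, Jacobson and Magnant [5] in that range. The case of linear δ is in [2].

### Sharpness

*Theorem 1 fails with 2√n − 4 in place of 2√n, for infinitely many n.* For a large prime power q, the polarity graph [4] is C₄-free, has q² + q + 1 vertices, and has degrees q and q + 1. Add q − 2 universal vertices. The resulting graph is 2-connected, with n < (q+1)² and δ = 2q − 2 > 2√n − 4. Every C₄ uses an added vertex, so there are no δ/2 = q − 1 disjoint copies of C₄. Too few vertices have large degree for (E2) to hold.

*Corollary 3 fails with √(3n) − 2 in place of (√3 + ε)√n.* We use a construction of Kashima, reported in [11]. Let 6 divide d and put r = d/3 + 1. Take r copies of K_{d+1}, delete an edge x_iy_i from the i-th copy, and add the edges y_ix_{i+1} cyclically. This graph is 2-connected and d-regular, and 3n < (d+2)². Each cycle has length at most d + 1 or at least 3r = d + 3, so there is no C_{d+2}.

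### Ideas used

Section 3 reduces the problem to dense pieces. It proves a prescribed-length analogue of the hyperstability theorems of Pokrovskiy [12] and of Christoph, Müyesser and Wigderson [3]. Sections 4–6 join the pieces and obtain the exact result.

We use ladders as in [2], Łuczak's connected-matching method, the breadth-first search argument of [1, 13], and Sauer–Spencer switching. The rerouting of two paths in Lemma 11 also appears in [11].

## 2. Tools

We use four standard results.

**(T1)** (Bondy and Simonovits [1].) An N-vertex graph with more than 100hN^{1+1/h} edges contains C_{2h}.

Consequently, for fixed β > 0 and large d, a nonempty graph with N ≤ d² vertices and at least βdN edges contains C_ℓ for every even ℓ with 6 ≤ ℓ ≤ βd/500. Indeed, hd^{2/h} is at most d^{2/3} ln d for 3 ≤ h ≤ ln d, and at most e²h for h ≥ ln d.

**(T2)** A C₄-free graph on N vertices has average degree at most √N + 1/2. In such a graph, the degrees of the vertices of any set Z sum to at most N + |Z|²/2. Both facts follow by counting paths of length two.

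**(T3)** ([1, 13].) Let Θ be a cycle with a chord, and let (A,B) be a partition of V(Θ) into nonempty sets. Then Θ has a path from A to B of every length 1, …, |Θ| − 1, unless Θ is bipartite with bipartition (A,B).

**(T4)** (Regularity lemma, degree form [8].) Let ζ, ρ > 0. Every large N-vertex graph has a partition V₀, …, V_t and a spanning subgraph F′ with the following properties.

- The number t is bounded in terms of ζ, and |V₀| ≤ ζN.
- The sets V₁, …, V_t are independent in F′ and have a common size s ≤ ζN.
- Each vertex loses at most (ρ + ζ)N edges in passing to F′.
- In F′, each pair (V_i,V_j) with 1 ≤ i < j is empty or ζ-regular of density at least ρ.

The nonempty pairs are the edges of the *reduced graph*.

A *ladder* is a graph P_h □ K₂. The ladder P_d □ K₂ contains every even system on at most 2d vertices.

**Lemma 4.** *Let ζ ≪ ρ, μ ≤ 1 and let s be large. Let R be a graph on disjoint s-sets V_i whose edges are ζ-regular pairs of density at least ρ. Let J be a path or a ladder, and let f: J → R be a homomorphism with fibres of size at most (1−μ)s. Let Z have at most μs/4 vertices in each V_i.*

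*Then J can be embedded with each x in V_{f(x)} ∖ Z. If J is a path, each end x may also be confined to a prescribed subset of V_{f(x)} ∖ Z of size at least ρs/4.*

*Proof.* Order J along the path, or rung by rung, so that adjacent vertices are at most two places apart. Reserve ⌈μρs/8⌉ permitted vertices for the last vertex, and embed the vertices in order.

The *candidates* for a vertex are its unused permitted images that are adjacent to the images of its embedded neighbours. Until a neighbour is embedded, a vertex has at least μρs/9 candidates. Choose each image to be adjacent to at least a ρ/2 fraction of the candidates of each of its at most two later neighbours. By regularity, this excludes at most 2ζs choices. Each vertex is embedded within two steps of its first neighbour, so it always has at least (ρ/2)²μρs/9 − 2 > 3ζs candidates. ∎

Let 0 < η ≤ 1/100 and k = ⌊ηd⌋. We use three kinds of dense structure.

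- An *η-clique* is a set X of d − k vertices, each nonadjacent to at most 5ηd vertices of X.
- An *η-biclique* is a pair (A,B) of disjoint sets of size d − k in which each vertex is nonadjacent to at most 5ηd vertices of the other set.
- A set X with |X| ≥ 2 is *(a,L)-flexible* if any two of its vertices are joined inside X by a path of every order from L to a.

For L ≥ 3, an (a,L)-flexible set contains cycles of all lengths from L to a.

**Lemma 5 (completion).** *Let d be large. In a graph G, let (A,B) be an η-biclique, or let A = B be an η-clique. Let J have maximum degree at most 2, and let S ⊆ V(J) and Z ⊆ V(G) have size at most d/10. Label the vertices of J by A and B so that every edge not inside S receives both labels. (In the clique case there is one label and no condition.)*

*Suppose J[S] is embedded in G − Z, and each vertex of S with a neighbour outside S is mapped into the set that labels it. Suppose also that each of A, B has at least as many unused vertices outside Z as there are unembedded vertices with that label. Then the embedding extends to J, using only further vertices of (A ∪ B) ∖ Z.*

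*Proof.* Add isolated vertices to J so that the counts are equal. Extend the embedding by a label-respecting bijection f that sends as few edges as possible to non-edges.

Suppose some edge at v ∉ S is sent to a non-edge. At least d/2 vertices w ∉ S have the label of v. For at most 10ηd of them, f(w) is nonadjacent to the image of a neighbour of v. For at most 10ηd of them, f(v) is nonadjacent to the image of a neighbour of w. Choose any other w outside N_J[v]. Swapping f(v) and f(w) reduces the number of bad edges, a contradiction. ∎

We apply Lemma 5 by first *placing* a few short paths of G at positions far apart in J. Two immediate consequences are:

- **(C1)** If X′ is an η-clique with at most d/10 vertices removed, then X′ is (|X′|,3)-flexible.
- **(C2)** An η-biclique contains every even system on at most 2d − 2k vertices.

## 3. Reduction to dense pieces

In this section d is large in terms of all other constants. The *deficiency* of a vertex v in a graph F is max{0, d − deg_F(v)}.

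**Lemma 6.** *Let 0 < β, γ ≤ 1, and let ℓ ∈ [γd, 2d] be even. Suppose F is C_ℓ-free, with 1 ≤ N ≤ d² vertices and at least βdN edges. Then some set of at most 6d vertices spans at least β²d²/512 edges.*

*Proof.* Take a connected bipartite subgraph of minimum degree at least βd/2. Take a breadth-first search tree in it, with levels L_i and balls B_i. For some r ≤ log₂N we have |B_{r+1}| ≤ 2|B_r|, so B_{r+1} spans at least βd|B_{r+1}|/8 edges. Hence, for some i ≤ r, the set L_i ∪ L_{i+1} contains a connected subgraph F₁ of minimum degree at least δ₁ := βd/16.

Suppose F₁ contains a chorded cycle Θ on at least 2d vertices. Let w be the lowest common ancestor of V(Θ) ∩ L_i, lying h levels above L_i. Let A be the part of V(Θ) ∩ L_i in one branch below w that meets Θ. Then A is a nonempty proper subset of a colour class of Θ. By (T3), there is a path in Θ of length ℓ − 2h from A to its complement. This length is even, so the path ends in L_i, in another branch. Closing it through w gives C_ℓ. So no such Θ exists.

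If |F₁| ≤ 6d we are done, because e(F₁) ≥ δ₁²/2. Otherwise take a depth-first search tree of F₁, and a deepest vertex v with at least 2d proper descendants. Some of the subtrees rooted at children of v have a union S with 2d ≤ |S| ≤ 4d. Let P consist of v and its 2d − 1 nearest ancestors, or all its ancestors if there are fewer.

Any neighbour of x ∈ S outside S ∪ P is an ancestor above P. Two such neighbours would give a chorded cycle on more than 2d vertices. So S ∪ P spans at least |S|(δ₁ − 1)/2 ≥ δ₁²/2 edges. ∎

**Lemma 7.** *For 0 < β, γ ≤ 1 there is M with the following property. Let J be an even system on at most 2d vertices whose cycles have length at least γd. Let F be J-free, with N ≤ d² vertices and minimum degree at least D, where d/2 ≤ D ≤ d.*

*Then F has a spanning subgraph of average deficiency at most d − D + βd in which every component has a vertex cover of size at most Md.*

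*Proof.* By selecting ⌈D⌉ edges at each vertex, we may assume e(F) ≤ dN. Let w(S) be the degree sum of a set S, and put φ = (ln d)⁻².

*Splitting.* Start with the single part V(F). Split a part E into S and E ∖ S whenever 0 < w(S) ≤ w(E)/2 and e(S, E∖S) < φw(S). Each vertex lies in the set S of at most log₂(2dN) splits. So only o(dN) edges join different final parts. Delete them.

Let E be a final part and let |Z| ≤ φd/4. If S ⊆ E ∖ Z and w(S) ≤ w(E)/2, then at least φw(S) − |S||Z| ≥ φw(S)/2 edges go from S to E ∖ (S ∪ Z). So the weight of a ball in F[E] − Z grows by a factor of at least 1 + φ/2 until it exceeds w(E)/2. Thus

(1) any two vertices of F[E] − Z are joined in that graph by a path of length O(log³d).

*Spots.* A *spot* is a subgraph forming a ζ-regular pair of density at least ρ, with equal sides of size between cd and 6d. Choose c ≪ ζ ≪ ρ ≪ β. By (T4), every graph with at most 6d vertices and at least (β/4)²d²/512 edges contains a spot.

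Put q = ⌈8/c⌉. We claim that a final part E contains fewer than q⌈2/γ⌉ disjoint spots. Otherwise, assign q private spots (A₁,B₁), …, (A_q,B_q) to each cycle of J. Call a vertex of A_i typical if it has at least ρ|B_i|/2 neighbours in B_i. For each i < q, use (1) to find three short paths from typical vertices of A_i to typical vertices of A_{i+1}. Choose all these paths, for all cycles of J, to be disjoint. From each triple keep two paths of equal parity.

In the first and last spots, pair the two path ends. In every other spot, pair each end arriving from the previous spot with an end leaving for the next. Joining paired ends by even paths inside the spots produces an even cycle. By Lemma 4, we may give one joining path in each spot any even length in [4, cd/2], and the other, if present, length 4, keeping all paths disjoint. This realizes every even cycle length from O(log³d) to 2d. Hence J ⊆ F, a contradiction, and the claim follows.

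*The covers.* A greedy embedding of J fails. So there are a set U with |U| ≤ 2d and an even ℓ ∈ [γd,2d] such that F − U is C_ℓ-free. In each final part E, let Y_E consist of U ∩ E and the vertices of a maximal family of disjoint spots. Then |Y_E| = O(d). By Lemma 6, E ∖ Y_E spans at most βd|E|/4 edges. Delete these too.

We have deleted at most βdN/2 edges, each adding at most 2 to the total deficiency. Every remaining component is covered by some Y_E. ∎

**Lemma 8.** *For 0 < η ≤ 1/100 there is σ > 0 such that for every M ≥ 1 there is L with the following property. Every nonempty graph with at most Md vertices and average deficiency at most σd contains P_d □ K₂, an η-biclique, an η-clique, or a ((1+η)d, L)-flexible set.*

*Proof.* Take σ ≪ η and ξ = √(3σ). Apply (T4) with ρ = σ/(2M) and ζ ≪ ρ, and delete V₀ from F′. The average deficiency is now at most 3σd. Hence some component R of the reduced graph has union Q with average deficiency at most 3σd in F′[Q].

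Call a vertex *good* if its degree in F′[Q] is at least (1−ξ)d. All but ξ|Q| vertices of Q are good. The parts have size s = Θ(d), with s ≤ σd. Let 𝓜 be a maximum matching of R, and put ν = |𝓜|s.

Any two vertices of R are joined by a walk of bounded length that uses every edge of 𝓜. If R is not bipartite, its parity can be prescribed. We can lengthen this walk in steps of two by going back and forth along edges of 𝓜. It can reach 2(1−2σ)ν vertices while visiting each part at most (1−σ)s times. It can reach (1−2σ)ν vertices while visiting each part at most (1−σ)s/2 times.

*Case 1: ν ≥ (1+ξ)d.* Take a walk i₁…i_{d+1} of the second kind. Map the j-th rung of P_d □ K₂ to (i_j, i_{j+1}). This is a homomorphism, and Lemma 4 embeds the ladder.

*Case 2: R is bipartite and ν < (1+ξ)d.* Let Q₁, Q₂ be the sides of Q, with |Q₁| ≥ |Q₂|. At least (1−2ξ)|Q₁| vertices of Q₁ are good. In particular |Q₂| ≥ (1−ξ)d.

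If |Q₁| ≤ (1+5ξ)d, let A₀ = Q₂ and let B₀ be the set of good vertices of Q₁. Otherwise, König's theorem gives a vertex cover S of F′[Q] of size ν. Now Q₁ has at least (1+2ξ)d good vertices, so one lies outside S. Therefore |S ∩ Q₂| ≥ (1−ξ)d and |S ∩ Q₁| ≤ 2ξd. In this case let A₀ = S ∩ Q₂, and let B₀ be the set of good vertices of Q₁ ∖ S.

Either way, |A₀|, |B₀| ≥ (1−3ξ)d, and each vertex of B₀ misses at most 6ξd vertices of A₀. Choose B ⊆ B₀ of size d − k. At most 6ξd/η vertices of A₀ miss more than ηd vertices of B. Choosing A among the others gives an η-biclique.

*Case 3: R is not bipartite and 2ν ≥ (1+2η)d.* For each i ∈ V(R) fix a neighbour i′. Let X consist of the vertices of each V_i that have at least ρs/2 neighbours in V_{i′}. This omits at most ζs vertices of each part.

Given distinct u ∈ X ∩ V_i and v ∈ X ∩ V_j, take walks of the first kind from i′ to j′. Apply Lemma 4 with Z = (Q∖X) ∪ {u,v}, confining the ends to N(u) and N(v). This shows that X is ((1+η)d, L)-flexible for a constant L.

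*Case 4: 2ν < (1+2η)d.* Suppose |Q| > (1+3η)d. Then the unmatched parts contain more than η|Q|/2 > ξ|Q| + s vertices, so two of them contain good vertices. Each of these two parts has at least (1−ξ)d/s neighbours in R, all matched. By maximality of 𝓜, together they send at most two edges to each edge of 𝓜. Hence ν ≥ (1−ξ)d, a contradiction.

So |Q| ≤ (1+3η)d. There are at least (1−ξ)²d good vertices, and any d − k of them form an η-clique. ∎

**Corollary 9.** *For 0 < η ≤ 1/100 there is σ > 0 with the following property. Suppose 1 ≤ |F| ≤ d², δ(F) ≥ (1−σ)d, and F has no C_ℓ for some even ℓ ∈ [6,d]. Then F contains an η-clique, and ℓ > (1−η)d.*

*Proof.* By (T1), ℓ ≥ d/1500. Lemma 7 with β = σ gives a subgraph with average deficiency at most 2σd and a vertex cover Y of size at most Md. If it has more than Md/σ vertices outside Y, keep only Y and the ⌈Md/σ⌉ others of least deficiency.

We obtain a graph on O(d) vertices with average deficiency at most 4σd, so Lemma 8 applies if σ is small. Every outcome other than an η-clique contains C_ℓ. The bound on ℓ follows from (C1). ∎

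## 4. Ears and detours

From now on G, H, d and n are as in Theorem 2. We may assume ε is small. Choose constants

$$1/K\ll 1/L\ll\sigma\ll\eta\ll\theta\ll\tau\ll\varepsilon ,$$

and put k = ⌊ηd⌋. Since Kd ≤ n ≤ d², both d and n/d are at least K. Implicit constants do not depend on K, and o(·) refers to K → ∞. We write "a-flexible" for (a,L)-flexible.

In any graph, each vertex has at most three neighbours on a given shortest path. Call a subgraph of G *thick* if all but at most 5τd of its vertices have degree at least (1−5τ)d in it. A shortest path in a thick subgraph therefore has at most

$$5\tau d+\frac{3n}{(1-5\tau)d}\le(1-\varepsilon/2)d$$

vertices.

An *X-ear* is a path xv₁…v_px′ with p ≥ 1, with distinct ends in X and no inner vertex in X. Its *size* is p. Suppose it lies in a subgraph F, and let 1 ≤ t ≤ p. To *shorten it at t*, put I = {x, v₁, …, v_{t−1}} and replace the part from v_t onwards by a shortest path from v_t to X∖{x} in F − I. If F − I is thick, the new ear has size between t and t + (1−ε/2)d.

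**Lemma 10.** *Suppose |X| ≥ 2 and G − X has a cycle of length at least d/2. Then there is an X-ear of size between τd and (1−ε/3)d that consists of a set I of ⌈τd⌉ vertices and a shortest path in G − I.*

*Proof.* Two disjoint paths from X to the cycle, together with the longer arc between them, form an X-ear of size at least d/4. Shorten it at ⌈τd⌉. ∎

**Lemma 11.** *Let F be an induced subgraph of G in which all but at most τd vertices have degree at least (1−τ)d. Let X, Y ⊆ V(F) be disjoint sets that are a-flexible and b-flexible respectively, for integers a ≥ b ≥ (1−τ)d. Suppose F has two disjoint X–Y paths. Then F contains C_ℓ whenever (1−τ)d ≤ ℓ ≤ min{a+b, 2d}.*

*Proof.* Choose disjoint X–Y paths P, Q of least total order, with |P| ≥ |Q|. Suppose they have p inner vertices in total. If p ≤ ℓ − 2L, complete them to C_ℓ inside X and Y.

Otherwise P, an L-vertex path in Y, and Q form an X-ear of size greater than ℓ − L. Starting along P, shorten it at t = max{1, ℓ−a} ≤ ℓ/2. The set I has at most d vertices, and at most L of them lie outside P.

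We check that F − I is thick. By minimality, a vertex outside Q has at most three neighbours on P. Also, two vertices of Q have at most two common neighbours on P. To see this, orient both paths from X to Y. Suppose q precedes q′ on Q, and both are adjacent to nonconsecutive vertices u, u′ of P, with u first. Following P to u and then Q from q′, and following Q to q and then P from u′, gives a shorter pair.

Hence fewer than r = ⌈2/τ⌉ vertices of Q have τd or more neighbours in I ∩ V(P), since otherwise |I| ≥ rτd − r² > d. So F − I is thick.

The shortened ear has size j with t ≤ j ≤ t + (1−ε/2)d. Then L ≤ ℓ − j ≤ a, so we can complete the ear to C_ℓ inside X. ∎

Let A ⊆ X ⊆ V(G) with |A| = d − k. In applications, either A = X is an η-clique, or A is a side of an η-biclique with vertex set X.

A *detour at A* is a path awa′ or awzw′a′ with a, a′ ∈ A, with w, w′ ∉ X, and with z ∉ A. Call A *open* if it has 100k disjoint detours, and *closed* otherwise. For closed A, fix a maximal family of disjoint stars, each with its centre outside X and 20 leaves in A. Let Γ(A) be the set of centres. Each star contains a detour, so |Γ(A)| < 100k.

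**Lemma 12.** *If A is closed, then:*

*(a) all but at most 500k vertices outside X have at most 500k neighbours in A;*

*(b) at least d/2 vertices of A have all their neighbours in X ∪ Γ(A).*

*Proof.* Let S be the vertex set of a maximal family of disjoint detours, so |S| < 500k. A vertex outside X ∪ S has at most one neighbour in A ∖ S. This proves (a).

For each a ∈ A ∖ S that has a neighbour outside X ∪ S, choose one such neighbour w(a). The vertices w(a) are distinct, and each has at least d − 500k neighbours outside A ∪ S. These neighbourhoods are disjoint, since otherwise there is another detour. So there are at most n/(d − 500k) ≤ 0.4d such vertices a.

The stars have fewer than 2000k leaves. Each vertex of S ∖ (X ∪ Γ(A)) has at most 19 neighbours among the remaining vertices of A. Thus at most 0.4d + 500k + 2000k + 19·500k vertices of A have a neighbour outside X ∪ Γ(A). This proves (b). ∎

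## 5. Graphs containing a biclique

**Proposition 13.** *If G contains an η-biclique (A,B), then H ⊆ G or (E2) holds.*

*Proof.* Put X = A ∪ B. By (C2), we may assume |H| > 2d − 2k.

**Case 1: some nonempty W ⊆ V(G) ∖ X has δ(G[W]) ≥ (1−3θ)d.**

Applying (T1) and (T2) greedily gives:

(2) every nonempty subgraph of G of minimum degree at least 0.9d contains all even systems on at most 4k vertices.

Call a cycle of H *tiny* if its length is at most 2k. If the tiny cycles have total length at least 2k, embed some of them, of total length in [2k,4k], in W. The rest of H fits in X by (C2).

So assume the tiny cycles have total length less than 2k. Let ℓ be the least length of a non-tiny cycle of H. We may assume that G[W] has no C_ℓ, since otherwise (C2) again finishes the proof.

Suppose H has at least two non-tiny cycles. Then ℓ ≤ d. By Corollary 9, applied with τ in place of η, W contains a τ-clique Y and ℓ > (1−τ)d. Take a Y-ear from Lemma 10, and complete it inside Y to a C_ℓ using (C1). As G[X] − I has diameter at most 3, this cycle uses at most |I| + 4 ≤ 2τd vertices of X. The rest of H has at most (1+τ)d vertices, and it fits in the rest of X by Lemma 5.

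Now suppose H has just one non-tiny cycle, so ℓ > 2d − 4k. By (2), it suffices to find a cycle C of length ℓ such that G[W] − V(C) is nonempty and has minimum degree at least 0.9d. There are two subcases.

*(i) G[A] or G[B] has at least two edges, or some z ∉ X has at least three neighbours in each of A and B.* Put X′ = X in the first situation and X′ = X ∪ {z} in the second.

Then X′ is (2d − 2k − 10)-flexible by Lemma 5, because parity can be corrected as follows. Let u, v be the prescribed ends. If z is an end, continue from it into whichever side is needed. Otherwise, when the parity is wrong, place an edge other than uv lying within a side, or a path azb with a ∈ A, b ∈ B avoiding u and v. An edge containing u or v is placed at that end.

Since G[W] − X′ has a cycle of length at least d/2, Lemma 10 gives an X′-ear. Complete it inside X′ to a cycle C of length ℓ. Each vertex of W ∖ I has at most |I| + 4 neighbours in V(C) ∩ W, so C is as required.

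*(ii) Otherwise.* If A is closed, Lemma 12(b) gives a vertex of A with all its neighbours in B ∪ Γ(A), so |Γ(A)| ≥ k. The same holds for B. If both sides are closed, then Γ(A) ∩ Γ(B) = ∅.

We can therefore choose k detours at A and k detours at B, all disjoint. For closed sides use the stars, and then for open sides choose greedily. Label C_ℓ alternately by A and B, and place the detours with their ends on positions of the correct label.

A detour at A occupies at least one more B-position than it uses vertices of B. It occupies at least as many A-positions as it uses vertices of A. The symmetric statement holds for detours at B. Since ℓ/2 ≤ d, Lemma 5 completes the cycle. This cycle uses at most 6k vertices of W.

**Case 2: there is no such W.**

Let B₁ be the set of vertices outside X with at least θd neighbours in A, and define A₁ symmetrically. If both sets had fewer than 10k vertices, then V(G) ∖ (X ∪ A₁ ∪ B₁) could serve as W. So assume |B₁| ≥ 10k, and put B′ = B ∪ B₁. Write |H| = 2(d − k + r), where 1 ≤ r ≤ k.

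A *link* is a path whose ends have at least 100k common neighbours in A, and which is of one of two types:

- *short*: it has three vertices, none in A;
- *long*: it has five vertices, and exactly the middle one is in A.

*Claim.* Suppose there are r disjoint links. If all are short, or if exactly one is long and H has a cycle longer than 4, then H ⊆ G.

To prove this, properly label H by A and B. Choose 4k vertices of B₁ outside the links, and regard them as one-vertex paths. Place these paths and the links far apart in H, with their ends on B-positions. Map the H-neighbours of each placed path, which may be a single vertex, to unused common neighbours of its ends in A.

Each link occupies one more A-position than it uses vertices of A, so enough vertices of A remain. At most d − 4k − 2r B-positions remain, and at least d − k − 3r − 2 vertices of B are unused. Lemma 5 now proves the claim.

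Let A₂ be the set of vertices outside A with at least θd neighbours in B′. Every vertex of B′ has at least θd neighbours in A. By inclusion–exclusion and η ≪ θ, among any ⌈2/θ⌉ vertices of B′ some two have at least 100k common neighbours in A. So any k or fewer vertices of A₂ can be made the middle vertices of disjoint short links, avoiding any 5k other prescribed vertices. By the claim, we may assume |A₂| < r.

Put T = A ∪ A₂ and j = d − |T| = k − |A₂| ≥ 1. The set V(G) ∖ (T ∪ B′) is empty, since otherwise it could serve as W. Hence all degrees in F = G − T lie between j and θd. Each vertex of F has at least d − θd − k neighbours in A, so every three-vertex path in F is a link.

If F has j disjoint three-vertex paths, then together with A₂ we obtain k short links and are done. Otherwise some set of at most 3(j−1) vertices meets all such paths. Every other vertex of F has at least j − 1 neighbours in this set, so

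$$(j-1)(n-2d)\le 3(j-1)\theta d .$$

Thus j = 1 and F is 1-regular. Also k − 1 = |A₂| < r, so |H| = 2d.

Two edges of F, joined through a vertex of A, form a long link. Together with A₂ this gives k links. By the claim, H ⊆ G unless every cycle of H has length 4, in which case (E2) holds. ∎

## 6. Proof of Theorem 2

Suppose that H ⊄ G and (E2) fails. We show that (E1) holds. The graph G contains no P_d □ K₂, and by Proposition 13 it contains no η-biclique.

Call an even length ℓ *robust* if G − U contains C_ℓ whenever |U| ≤ 2d. Let J be the union of the cycles of H whose lengths are not robust. The other cycles can be added greedily, so J ⊄ G.

### Step 1. Small sets do not carry almost all the degree

For each fixed M:

(3) if |S| ≤ Md, then at most 2Md/σ vertices outside S have at least (1−σ/2)d neighbours in S.

Otherwise S and ⌈2Md/σ⌉ such vertices form a bipartite subgraph of order O(d) and average deficiency at most σd. Being bipartite, it has no η-clique or flexible set. Lemma 8 then gives P_d □ K₂ or an η-biclique, a contradiction.

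Put β = σ/8 and γ = β/500. From (3) we get:

(4) if |U| ≤ 4d, then at least n/2 vertices have degree at least σd/2 in G − U. In particular, e(G − U) ≥ βdn.

By (T1), all even lengths in [6, γd] are robust.

### Step 2. The length 4 is robust

Suppose G − U₀ is C₄-free, where |U₀| ≤ 2d. By (4) and (T2), √n ≥ βd. Any 6d vertices of G − U₀ span O(d^{3/2}) edges. So (4) and Lemma 6, applied to the graphs G − U₀ − U, show that every even length in [6,2d] is robust. Consequently G does not have m disjoint 4-cycles.

Call a vertex u *rich* if, for every set Z of at most 2d other vertices, G − Z has a 4-cycle through u. Let R be the set of rich vertices. Take a maximal family of disjoint 4-cycles in G − R, with i members and vertex set U. Rich vertices can be extended to disjoint 4-cycles one at a time, so i + |R| < m.

The graph F = G − R − U is C₄-free. For x ∈ V(F), put r(x) = deg_F(x) and p(x) = |N(x) ∩ U|. Then

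$$r(x)+p(x)\ge d-|R|\ge\sqrt n+i+1 .$$

Let W = {x ∈ V(F) : r(x) ≥ β√n} and w = |W|. By (4), w ≥ n/2. By (T2),

$$\sum_{x\in W}r(x)\le w\left(\sqrt w+\tfrac12\right)+\beta\sqrt n\,(n-w)\le w\left(\sqrt n+\tfrac12\right),$$

where the last step uses w(√n − √w) ≥ √n(n−w)/4. Hence the values p(x) sum to at least (i + 1/2)n/2 over W, and

$$\sum_{x\in V(F)}p(x)r(x)\ge\tfrac12\beta^4\left(i+\tfrac12\right)d^3 .\tag{5}$$

The left side counts paths uxy with u ∈ U and xy ∈ E(F). Fix u ∈ U and a set Z witnessing that u is not rich. At most n of the paths starting at u avoid Z, since no two of those have the same end y. By (T2), at most 2(n + 2d²) meet Z. So the left side of (5) is at most 4i·5d², a contradiction.

### Step 3. There are many disjoint η-cliques

All cycles of J now have length greater than γd. Apply Lemma 7 to G with D = d to obtain a spanning subgraph of average deficiency at most σd/16. Call a component of this subgraph a *piece* if its average deficiency is at most σd/8. The pieces contain at least n/2 vertices in total.

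In each piece, at least three quarters of the vertices have degree at least (1−σ/2)d. Applying (3) to its vertex cover shows that the piece has O(d) vertices. So there are Ω(n/d) pieces, a number that tends to infinity with K.

A set U of at most 2d vertices meets some piece in o(d) vertices. The rest of that piece has average deficiency at most σd. By Lemma 8, it contains an η-clique or a (d+k)-flexible set. Hence every even length up to d − k is robust.

It follows that J is one of the following:

- one cycle of length ℓ, with d − k < ℓ ≤ 2d;
- two cycles of lengths ℓ₁, ℓ₂, with d − k < ℓ₂ ≤ ℓ₁ < d + k and ℓ₁ + ℓ₂ ≤ 2d.

Two disjoint (d+k)-flexible sets would give J, by Lemma 11 in the first case and directly in the second. So no two such sets exist. In particular, all pieces but at most one contain an η-clique. Fix one η-clique in each of these pieces.

### Step 4. Fewer than 1000 of these η-cliques are open

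An η-clique X together with 3k disjoint detours is (d+k)-flexible. To see this, let u, v be the prescribed ends. Extend each end outside X along its detour into X, moving away from the other end if both lie on the same detour. Discard the at most two detours containing u or v. If the desired order exceeds d/2, place all the remaining detours; otherwise place none. Then apply Lemma 5.

Suppose 1000 of our η-cliques are open, and fix 100k disjoint detours for each. Each family has at most 300k inner vertices. By averaging, there are two cliques X, Y such that fewer than k detours of each meet the other clique. Choose 3k detours at X avoiding Y. Then choose 3k detours at Y avoiding X and the detours already chosen. This gives two disjoint (d+k)-flexible sets, a contradiction.

### Step 5. Closed η-cliques

For any closed η-clique X, put X\* = X ∪ Γ(X). It has the following properties.

- **(P1)** We have d + 1 ≤ |X\*| ≤ d + 100k, and every vertex of X\* has at least 20 neighbours in X. If |X\*| = d + 1, then at least d/2 vertices of X are adjacent to all other vertices of X\*.
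- **(P2)** If |Z| ≤ 5, then X\* ∖ Z is |X\* ∖ Z|-flexible.
- **(P3)** Any two vertices of X\* are joined inside X\* by a path with at most min{5, |X\*| − d + 2} vertices.

Property (P1) follows from Lemma 12(b). Property (P2) follows as in Step 4, using a detour inside each star whose centre is not in Z.

For (P3), five vertices suffice because any two vertices of X have a common neighbour in X. If |X\*| = d + 1, some vertex is adjacent to all others, so three suffice. If |X\*| = d + 2, Lemma 12(b) gives a vertex adjacent to all others but at most one, so four suffice.

By Ramsey's theorem, there are disjoint closed η-cliques X₁, …, X₁₀₀ such that the intersections X_i\* ∩ X_j\* either all have size at most 2 or all have size at least 3.

### Step 6. The intersections cannot all have size at most 2

Suppose they do. If J is one cycle, apply Lemma 11 to X₁\* and X₂\* ∖ X₁\*, with a = d + 1 and b = d − 1.

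If J has two cycles and ℓ₁ ≤ d + 1, then d + 1 − ℓ₁ and d + 1 − ℓ₂ are nonnegative and have sum at least 2. Divide X₁\* ∩ X₂\* between the two sets so that the i-th keeps at least ℓ_i vertices. Then (P2) gives J.

It remains to treat ℓ₁ ≥ d + 2, in which case ℓ₂ ≤ d − 2. Among all pairs of the sets X₁\*, X₂\*, X₃\*, choose a pair and two disjoint paths P, Q between them of least total order. One-vertex paths are allowed. Say the pair is X₁\*, X₂\*. We claim that

$$|X_3^*\cap V(P\cup Q)|\le\min\{5,\ |X_3^*|-d+2\}.\tag{6}$$

If X₃\* meets both paths, truncate them at their first vertices in X₃\*. By minimality this changes neither path, so the left side of (6) is 2. If X₃\* meets just one path, consider the segment between the first and last vertices of X₃\* on it. By minimality, this segment is no longer than the path given by (P3). This proves (6).

By (6) and (P2), X₃\* contains a cycle C of length ℓ₂ that avoids P ∪ Q. Put F = G − V(C). At most 101k vertices of X₃\* remain in F. So, by Lemma 12(a), F satisfies the degree hypothesis of Lemma 11.

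The sets X₁ ∖ V(C) and X₂ ∖ V(C) are (d − k − 2)-flexible. No single vertex separates them in F: any vertex misses P or Q, and the ends of that path have at least 18 neighbours in the respective sets. By Menger's theorem and Lemma 11, F contains a cycle of length ℓ₁.

In every case J ⊆ G, a contradiction.

### Step 7. Intersections of size at least 3 give (E1)

By (P1) and (C1), we have:

(7) if u, v ∈ X_i\* are distinct and |Z| ≤ 5, there is a u–v path with any number of inner vertices from 3 to d − k − 7, all lying in X_i ∖ Z.

Choose distinct vertices from X₁\* ∩ X₂\*, X₂\* ∩ X₃\* and X₃\* ∩ X₁\*. Joining them by (7) gives cycles of every length from 12 to 2d. So J has two cycles.

If X₁\* ∩ X₂\* and X₃\* ∩ X₄\* together contain at least four vertices, choose disjoint pairs from them. By (7), the first pair lies on a cycle of length ℓ₁ through X₁ and X₂, and the second on a disjoint cycle of length ℓ₂ through X₃ and X₄. This is impossible, so the two intersections are the same 3-set. The argument applies to any two disjoint pairs of indices. Hence all the intersections equal one 3-set T.

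Let u, v ∈ T be distinct. If |X_i\*| − 2 ≥ ℓ₂, then X_i\* ∖ {u,v} contains a cycle of length ℓ₂. By (7), there is a disjoint cycle of length ℓ₁ through u, v and two other cliques. Hence ℓ₂ ≥ |X_i\*| − 1 ≥ d for every i. It follows that H = J = 2C_d and that |X_i\*| = d + 1 for every i.

Next we show:

(8) every C_d in G contains at least two vertices of T.

Suppose some C_d avoids distinct u, v ∈ T. At least two of the X_i contain at most d/20 of its vertices. By (P1), u and v have at least d/2 − 1 neighbours in each of these. Then (C1) gives a second, disjoint C_d through u and v, a contradiction.

Now let W be any component of G − T. It has minimum degree at least d − 3 and contains no C_d. By Corollary 9, it contains an η-clique X. If X were open, then X and 3k detours avoiding T would contain a C_d by Step 4, contrary to (8). So X is closed.

By (P2) and (8), |X\* ∖ {u,v}| ≤ d − 1 for all distinct u, v ∈ T. Therefore |X\*| = d + 1 and T ⊆ X\*.

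Suppose W − X\* has a component W′. Then W′ has a neighbour in X\* ∖ T. By 2-connectivity it has a second neighbour y ∈ X\*. Choose distinct u, v ∈ T ∖ {y}, and put Y = X\* ∖ {u,v}. There is a Y-ear through W′ in G − {u,v}. Shortening it at 1 gives an ear of size j with 1 ≤ j ≤ 1 + (1−ε/2)d. By (P2), Y is (d−1)-flexible, so this ear extends to a C_d avoiding u and v. This contradicts (8).

Thus V(W) ⊆ X\* ∖ T, and |W| ≤ d − 2. Since δ(G) ≥ d, the component W is a K_{d−2} completely joined to T. Hence (E1) holds, and Theorem 2 is proved. ∎
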